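\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\bf The Algebraically Integrable Left-Invariant\\ Geodesic Flows on SO(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines all left-invariant metrics on $\operatorname{SO}(4)$ whose Euler equations have only meromorphic solutions and no linear first integral. No diagonality, non-degeneracy or weight homogeneity is assumed. There are six families: products of Euler tops, the metrics of Manakov, Steklov and Adler--van Moerbeke, and two non-diagonal families found by Sokolov. The same list classifies the algebraically completely integrable geodesic flows without a linear integral. In particular, the three classical families are not the only algebraically integrable ones among all left-invariant metrics, and exactly two families of coupled tops must be added.
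\end{abstract}

\section{Introduction}
This paper studies, in complex time, the Euler equations
\begin{equation}\label{euler}
\dot x=x\times(Ax+By),\qquad \dot y=y\times(B^Tx+Cy),
\end{equation}
where $x,y$ are $3$-vectors, $A$ and $C$ are real symmetric matrices, and $B$ is any real $3\times3$ matrix. They are the Lie--Poisson equations on $\mathfrak{so}(4)^*=\mathbb R^3\oplus\mathbb R^3$ of
\[
H=\tfrac12(x,Ax)+(x,By)+\tfrac12(y,Cy).
\]
For positive definite $H$ they describe the geodesic flow of the general left-invariant metric on $\operatorname{SO}(4)$. The functions $|x|^2=(x,x)$ and $|y|^2$ are Casimirs, so integrability requires one more integral.

We say that $H$ has the \emph{Kowalevski property} if every complex solution of \eqref{euler} is meromorphic on $\C$. Algebraic complete integrability implies this property. We show below that \emph{a Hamiltonian without a linear integral has the Kowalevski property if and only if it belongs to one of the six families listed in Section~\ref{families}} (Theorems \ref{main} and \ref{aci}). Hamiltonians with a linear integral form the elementary case of Poincar\'e, and we set them aside.

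The problem goes back to Adler and van Moerbeke \cite{AvM82}. They proved that a non-degenerate diagonal metric is algebraically integrable only if it is a Manakov metric, and Haine \cite{Haine} obtained this from single-valuedness alone. For non-degenerate half-diagonal metrics, where $A,B,C$ are all diagonal, and under a weight homogeneity hypothesis, there are three algebraically integrable families \cite{AvM84,AvM86}, \cite[Theorem 8.3]{AvMV}. Bloch, Iserles, Marsden and Ratiu \cite{BIMR} record as open the question of whether these three exhaust the algebraically integrable flows among \emph{all} left-invariant metrics.

Outside the half-diagonal class, two families with a quartic integral are known \cite{BMS,Sokolov}. Sokolov and Wolf \cite{SW} searched a special class containing them for integrals of degree at most eight, and individual cases are still being examined \cite{Christov}. Thus none of our six families is new. What is new is that the list is complete in the full $21$-parameter space. We also check that both Sokolov families are algebraically integrable, so the answer to the question is negative.

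The proof restricts the flow to the cone $|x|^2=|y|^2=0$, where it is the geodesic flow of a holomorphic cometric on $\PP^1\times\PP^1$. Poles of solutions lie over special curves and points. The curves turn out to be correspondences between two elliptic curves, and only three of them are possible. Several ingredients are borrowed. The use of full families of Laurent solutions is due to Kowalevski and to Adler and van Moerbeke. The linearization along $y=0$ was used by Veselov \cite{Veselov}, and the monodromy argument is that of Lyapunov and Haine. The equation satisfied by our curves also appears, as a boundary condition for diffusions, in \cite{BOZ}.

The paper is organized as follows. Section \ref{families} lists the families and Section \ref{cone} introduces the cometric. Section \ref{laurent} determines the Laurent solutions, and Section \ref{curves} the curves over which they lie. In Section \ref{classification} we prove that the list is complete. In Section \ref{integrability} we prove the converse and collect the results, and Section \ref{conclusion} describes what remains open.

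\section{The Six Families}\label{families}
Two Hamiltonians are \emph{equivalent} if they are related by independent rotations of $x$ and $y$, the exchange $x\leftrightarrow y$, the addition of real multiples of the Casimirs, and multiplication by a nonzero real number. Every $H$ is equivalent to a positive definite one.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and
\[
\Pi_a=(a_1-a_2)(a_2-a_3)(a_3-a_1),\qquad M=x+y,\qquad W=2\,y\times x .
\]
In II--IV the matrices $A,B,C$ are diagonal with entries $a_i,b_i,c_i$. In V and VI, $\varrho>0$.
\begin{itemize}
\item[I.] (Products) $B=0$.
\item[II.] (Manakov) $c_i=a_i$ and $\sum b_i^2(a_j-a_k)+\Pi_a=0$.
\item[III.] (Steklov) $a_i=J_i^2$, \ $c_i=\kappa J_i^{-2}$, \ $b_i=-J_jJ_k-\kappa/(J_jJ_k)$.
\item[IV.] (Adler--van Moerbeke) With $g_1+g_2+g_3=0$,
\[
a_i=g_jg_k(g_jg_k-4g_i^2),\quad c_i=g_j^2g_k^2,\quad b_i=g_jg_k(g_i-g_j)(g_i-g_k).
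\]
\item[V.] (Sokolov) $H=M_1^2+\frac12(1-\varrho^2)M_2^2+\frac12M_3^2+\varrho W_3$.
\item[VI.] (Sokolov) $H=\frac12M_1^2-\frac12\varrho^2M_2^2+\frac12\varrho W_3$.
\end{itemize}

\paragraph{Algebraic Integrability.} We call $H$ \emph{algebraically completely integrable} (a.c.i.) if there is a fourth independent polynomial integral such that each component of a generic complex level set of the four integrals is an affine part of an abelian surface, on which the Hamiltonian vector fields are translation invariant.

We use the following form of the extension theorems of Rothstein and Levi \cite{Rothstein,JP}.
\begin{quote}
(R) Let $U$ be a connected complex manifold and let $f$ be holomorphic near $\{0\}\times U$ in $\C\times U$. If $f(\cdot,\alpha)$ extends meromorphically to $\C$ for all $\alpha$ outside a proper analytic subset, then $f$ extends meromorphically to $\C\times U$.
\end{quote}
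By (R), an a.c.i.\ Hamiltonian has the Kowalevski property. Also by (R), this property makes the flow jointly meromorphic in time and initial data.

\section{The Nilpotent Cone}\label{cone}
Put $N(u)=\left(-\frac i2(1-u^2),\frac12(1+u^2),-iu\right)$, so that $(N,N)=0$ and $N\times N'=N$. On the invariant cone $|x|^2=|y|^2=0$ write $x=pN(u)$ and $y=qN(v)$. Then \eqref{euler} becomes the canonical system on $T^*(\PP^1\times\PP^1)$ with
\begin{equation}\label{cometric}
H=\tfrac12a(u)p^2+b(u,v)pq+\tfrac12c(v)q^2,
\end{equation}
where $a=(N,AN)$ and $c=(N,CN)$ are quartics and $b=(N(u),BN(v))$ has bidegree $(2,2)$. Denote this cometric by $g$ and put $\Delta=b^2-ac$. Rotations act by M\"obius maps. Complex conjugation acts on each factor by the antipodal map $u\mapsto-1/\bar u$.

A root $u_0$ of $a$ is multiple exactly when $N(u_0)$ is an eigenvector of $A$. There are thus three possibilities:
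\begin{itemize}
\item $A$ is \emph{simple}: its eigenvalues are distinct and $a$ has four simple roots;
\item $A$ is \emph{axial}: after a rotation, $a$ is a nonzero real multiple of $u^2$;
\item $A$ is \emph{scalar}: $a\equiv0$, and every point counts as a multiple root.
\end{itemize}
The same holds for $C$. Every statement below has a counterpart with $x$ and $y$ exchanged.

\begin{lemma}\label{linear}
$H$ has a linear integral in each of the following cases.
\begin{itemize}
\item[\rm(a)] $u_0$ is a multiple root of $a$ and $b(u_0,\cdot)\equiv0$.
\item[\rm(b)] $u_0,v_0$ are multiple roots of $a,c$, and $b=b_u=b_v=0$ at $(u_0,v_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Rotate so that $u_0=0$ and, in (b), $v_0=0$. In (a), $B^T$ annihilates $N(0)$ and its conjugate, so $x_3$ is conserved. In (b), $b$ vanishes to second order at $(0,0)$ and at the conjugate point $(\infty,\infty)$. Hence $b$ is a quadratic form in $u,v$, and $H$ is invariant under simultaneous rotation about the third axis.
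\end{proof}

\paragraph{Exponents.} Let $A$ be simple. A root $u_0$ of $a$ gives the solution $x=\xi/t$, $y=0$, where $\xi=2N(u_0)/a'(u_0)$ satisfies $\xi\times A\xi=-\xi$. In a positively oriented eigenbasis,
\begin{equation}\label{xi}
\xi_i^2=\frac{-1}{(a_i-a_j)(a_i-a_k)},\qquad \xi_1\xi_2\xi_3=\frac1{\Pi_a}.
\end{equation}
The four vectors $\xi$ differ by even sign changes. Their sum is zero and any three are independent. The coordinate belonging to the middle eigenvalue is real and the other two are imaginary. We write $\eta$ for the corresponding vectors of $C$.

At a zero $(u_0,v_0)$ of $b$ with $u_0$ a simple root of $a$, define $k=2b_v/a'$. The equation $\dot q=-b_vpq$ shows that
\begin{equation}\label{k}
N(v_0)\times B^T\xi=-kN(v_0),\qquad k^2=-|B^T\xi|^2 .
\end{equation}
Two distinct zeros of $b(u_0,\cdot)$ have opposite values of $k$. Symmetrically, put $l=2b_u/c'$ when $v_0$ is a simple root of $c$. For diagonal $B$, \eqref{xi} shows that $k^2=1$ is the cubic equation in II.

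\begin{lemma}\label{integer}
If $H$ has the Kowalevski property, then $k\in\mathbb Z$, and $k=0$ only if $b(u_0,\cdot)\equiv0$.
\end{lemma}
\begin{proof}
The variational equation $t\dot y=y\times B^T\xi$ has trivial monodromy. So the map $y\mapsto y\times B^T\xi$ is diagonalizable and its eigenvalues $0,\pm k$ are integers.
\end{proof}

If $A$ and $C$ are both scalar, we may take them to be zero and diagonalize $B$, so $H$ belongs to II. Therefore, until the end of Section \ref{classification}, we assume:
\begin{quote}
$H$ has the Kowalevski property and no linear integral, and $A,C$ are not both scalar.
\end{quote}
Then the zeros of $g$ are isolated. Indeed, a curve of zeros would be a line, say $v=v_0$, which forces $a\equiv0$ and $b(\cdot,v_0)\equiv0$. Then $B^T$ kills a real plane and Lemma \ref{linear}(a) applies.

\section{Laurent Solutions}\label{laurent}
Parametrize the cone by $\C^4$, writing each null vector as the square of a spinor. Suppose a linear function of $(x,y)$ is not entire along some solution in the cone. Composed with the flow, it has a polar hypersurface in $\C\times\C^4$. This hypersurface misses $t=0$, so near a generic point it is a graph $t=\tau(z)$. The level sets of $\tau$ are transverse to the flow.

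We obtain a \emph{Laurent family}: solutions with a pole at $t=0$, depending holomorphically on $\alpha\in\C^3$ in an open set, such that $(t,\alpha)$ are local coordinates on phase space for $t\ne0$. We always work near a generic $\alpha$. The functions $u,v$ then have a limit $(u_0,v_0)$ at $t=0$, which we may assume finite. The covector $(p,q)$ has a pole of some order $m\geq1$, with leading coefficient $(p_0,q_0)$.

Let $\theta=p\,du+q\,dv$. Since $\theta(\partial_t)=2H$ and $\mathcal L_{\partial_t}\theta=dH$,
\begin{equation}\label{theta}
\theta=2H\,dt+t\,dH+\sigma,
\end{equation}
where $\sigma$ is a one-form in $\alpha$ alone. Thus \emph{$\theta$ is holomorphic at $t=0$, and $d\sigma\neq0$} because $d\theta$ is symplectic.

A \emph{polar curve} is an irreducible component of $\Delta=0$ of multiplicity one whose conormal lies in $\ker g$. A \emph{polar point} is a point where
\[
a=b=c=0,\qquad 2b_v=a',\qquad 2b_u=c',\qquad (a',c')\neq(0,0).
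\]

\begin{proposition}\label{poles}
In every Laurent family the pole is simple. Either $(u_0,v_0)$ is a polar point, or it lies on a polar curve and $p_0du+q_0dv$ is conormal to that curve.
\end{proposition}
\begin{proof}
The velocity $g(p,q)$ is holomorphic, so $\Delta(u_0,v_0)=0$.

\emph{Case 1: $g\ne0$ at $(u_0,v_0)$.} Choose local coordinates with $g(dr,dr)\neq0$ and $g(dr,dw)=0$. In terms of the conjugate momenta $P,Q$,
\begin{equation}\label{rankone}
H=\tfrac12e(r,w)P^2+\tfrac12\delta(r,w)Q^2,
\end{equation}
where $e$ is a unit and $\delta$ is a unit times $\Delta$. The function $P=\dot r/e$ is holomorphic, so $Q$ has a pole of order $m$. From $\dot w=(2H-eP^2)/Q$ we get $w=w_0(\alpha)+O(t^{m+1})$. As $\theta$ is holomorphic, $w_0$ is constant, say zero. Then $\sigma=P\,dr|_{t=0}$, so the limit point moves along the curve $w=0$.

Hence $\delta$ is a unit times $w^n$ with $n\geq1$; it is not identically zero because $Q$ has a pole. The equation $\dot Q=-\frac12e_wP^2-\frac12\delta_wQ^2$ gives $(n-1)\ord w=m-1$. Since $\ord w>m$, we get $n=m=1$, as claimed.

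\emph{Case 2: $g=0$ at $(u_0,v_0)$ and $m=1$.} The limit point is fixed, and we take it to be the origin. With derivatives evaluated there, put
\[
\Phi(p,q)=\left(p(\tfrac12a'p+b_uq),\ q(b_vp+\tfrac12c'q)\right).
\]
By Lemma \ref{linear}(b), $\Phi\not\equiv0$. The equations for $p,q$ give $\Phi(p_0,q_0)=(p_0,q_0)$. Write $(u,v)=t(u_1,v_1)+\cdots$. By \eqref{theta}, $p_0u_1+q_0v_1=0$, and therefore $\sigma=-u_1dp_0-v_1dq_0$. So $(p_0,q_0)$ is not constant. This forces the lines $\frac12a'p+b_uq=1$ and $b_vp+\frac12c'q=1$ to coincide, which means that the origin is a polar point.

\emph{Case 3: $g=0$ at the origin and $m\geq2$.} We derive a contradiction. Now $\Phi(p_0,q_0)=0$, so the direction of $(p_0,q_0)$ is independent of $\alpha$. After exchanging or rescaling $u,v$, there are two possibilities:
\begin{itemize}
\item[(i)] $q_0=0$ and $a'=0$. Put $(r,w)=(v,u)$ and $(\mu,\nu,\kappa)=(b_v,b_u,c'/2)$.
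\item[(ii)] $p_0=-q_0$, $a'=2b_u$ and $c'=2b_v$. Put $(r,w)=(v,u-v)$ and $(\mu,\nu,\kappa)=(b_u-b_v,b_u,b_v)$.
\end{itemize}
In both cases $Q$ has a pole of order $m$, the ratio $\zeta=P/Q$ tends to zero, and
\[
h:=H/Q^2=\zeta(\mu r+\nu w)+\kappa\zeta^2r+O(|r|^2+|w|^2).
\]
Hamilton's equations read
\[
\dot r=Qh_\zeta,\qquad \dot w=2H/Q-\zeta\dot r,\qquad \dot Q=-Q^2h_w,\qquad \dot\zeta=Q(\zeta h_w-h_r).
\]
Consequently
\begin{equation}\label{orders}
h=O(t^{2m}),\qquad h_\zeta,\ h_r=O(t^m),\qquad tQh_w\to m .
\end{equation}

Suppose $\mu\neq0$. Then $h$ has a nondegenerate critical point in $(\zeta,r)$, with critical value $f(w)=O(w^2)$. By \eqref{orders}, $f(w(t))=O(t^{2m})$, while $f'(w(t))$ has order exactly $m-1$. The latter gives $\ord w\le m-1$ and so $\ord f(w(t))\leq2m-2$, a contradiction.

Suppose $\mu=0$. In case (ii), $\nu=\kappa\neq0$. In case (i), $b(0,v)=\beta v^2$, with $\beta\neq0$ by Lemma \ref{linear}(a). Here too $\nu\ne0$. Otherwise $c'\neq0$ and $l=0$, so Lemma \ref{integer} gives $b(\cdot,0)\equiv0$. By conjugation $b$ then vanishes on $v=\infty$, that is, $\beta=0$.

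The equations $h_\zeta=h_w=0$ thus define a curve $\zeta=\zeta_*(r)$, $w=w_*(r)$. In case (i), $\zeta_*=O(r^2)$ and
\begin{equation}\label{wstar}
w_*=-\beta r^2/\nu+O(r^3).
\end{equation}
Replace $w$ by $w+\int_0^r\zeta_*\,dr$. This makes $\zeta_*=0$ and preserves \eqref{wstar}. Along the solutions we now have
\[
h_\zeta=(\nu+O(t))(w-w_*)+(2\kappa r+O(t^2))\zeta,\qquad h_w=(\nu+O(t))\zeta+O(w-w_*).
\]
By \eqref{orders}, $\zeta=O(t^{m-1})$, $w-w_*=O(t^m)$ and $tP\to m/\nu$. The equation for $\dot w$ then gives $w=O(t^m)$.

Write $r=r_1t+\cdots$, $w=w_mt^m+\cdots$ and $Q=Q_0t^{-m}+\cdots$. By \eqref{theta},
\[
Q_0w_m=-r_1/\nu,\qquad \sigma=(m/\nu)\,dr_1+Q_0\,dw_m.
\]
As $d\sigma\neq0$, the functions $Q_0$ and $r_1$ are independent. In particular $r_1\not\equiv0$, so $w_*=\gamma r^m+O(r^{m+1})$ for a constant $\gamma$. At $t=0$ the equation for $\dot r$ becomes
\[
2r_1(1-m\kappa/\nu)=-\nu\gamma Q_0r_1^m .
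\]
Independence forces $\nu=m\kappa$ and $\gamma=0$. The first equality is impossible in case (ii), and the second contradicts \eqref{wstar} in case (i).
\end{proof}

\begin{corollary}\label{span}
If a linear function of $(x,y)$ vanishes on the residues $(p_0N(u_0),q_0N(v_0))$ of all Laurent families, it is entire along every solution in the cone.
\end{corollary}

\section{Polar Curves}\label{curves}
A polar curve may be a line, say $u=u_0$. Then $a(u_0)=0$, $b(u_0,\cdot)\equiv0$, and the residues over it have $q_0=0$. We call the other polar curves \emph{proper}. On a proper polar curve $\Gamma$ we have $a\,dv=b\,du$ and $b\,dv=c\,du$, and $g\not\equiv0$. Hence $a,c\not\equiv0$ and
\begin{equation}\label{corr}
\frac{du^2}{a(u)}=\frac{dv^2}{c(v)}\quad\text{on }\Gamma .
\end{equation}
The left side has double poles exactly when $A$ is axial. So $A$ and $C$ are both simple or both axial. The axial case is treated in Section \ref{classification}.

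\begin{proposition}\label{three}
Let $A,C$ be simple and let $\Gamma$ be a proper polar curve. Then $H$ is equivalent to a member of {\rm II} or {\rm IV}, or $\Gamma$ is the graph of a rotation. At most one polar curve is such a graph.
\end{proposition}
\begin{proof}
Parametrize $\Gamma$ by elliptic functions $u(z),v(z)$ with $u'^2=a$, $v'^2=c$ and $u'v'=b$. Let $d_u,d_v$ be the degrees of $u,v$ on the normalization of $\Gamma$.

\emph{Step 1: the degrees.} Over a root $u_0$ of $a$ the function $u(z)$ is even about the corresponding value of $z$. So a point $(u_0,v_0)$ lies on at most one branch of at most one solution curve of \eqref{corr}. There are two kinds of such points.

At a \emph{fold}, $c(v_0)\neq0$ and $u$ is ramified of order two. Expanding $u'v'=b$ gives $b=0$ and $k=1$. At a \emph{crossing}, $c(v_0)=0$ and $z^2$ is a local parameter, so neither projection is ramified. The same expansion gives $b=0$ and
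\[
k+l=2 .
\]
Since distinct zeros of $b(u_0,\cdot)$ have opposite $k$, the fibre over $u_0$ contains at most one fold. If it contains a fold, it contains at most one crossing, and there $k=-1$.

The differential \eqref{corr} has simple poles at the crossings and no other zeros or poles. So either $\Gamma$ has genus one and no crossings, or it has genus zero and four crossings. In genus one, $d_u=d_v=2$ and $k^2=1$ at all four roots.

In genus zero, some fibre contains at most one crossing, so $d_u\leq3$. Let $\sum$ denote summation over the crossings. If $d_u=2$, the crossings form two pairs with the same $u$, and $\sum k=0$. If $d_u=3$, each of the four fibres consists of a fold and a crossing, and $\sum k=-4$. The same holds for $d_v$ and $l$. Since $\sum(k+l)=8$, one of the degrees is $1$, say $d_v=1$.

Two distinct polar curves with $d_v=1$ have distinct crossings over each root of $c$. Their values of $\sum l$ are therefore opposite. This cannot happen if both have $d_u\geq2$, for then $\sum l\geq8$. Nor can it happen if both have $d_u=1$, for then their values of $\sum k$ are opposite as well. In particular, $\Gamma$ equals its conjugate.

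So $\Gamma$ is the graph of a rational map commuting with the antipodal map. Such a map has odd degree, and in degree one it is a rotation. This proves the uniqueness claim, and leaves the cases of genus one and of $(d_u,d_v)=(3,1)$.

\emph{Step 2: $B$ is diagonal.} The vectors $x(z)=N(u)/u'$ and $y(z)=N(v)/v'$ are null, solve $x'=x\times Ax$ and $y'=y\times Cy$, and satisfy
\[
(x,Ax)=(y,Cy)=(x,By)=1 .
\]
Take $A$ traceless. Let $\wp_A$ be the Weierstrass function with half-period values $a_i$, and let $\Lambda_A$ be its lattice. Up to a translation of $z$, we have $x_i=\xi_i\chi_i$ with $\chi_i=\sqrt{\wp_A-a_i}$, and $u$ has period lattice $2\Lambda_A$. Similarly $y_i=\eta_i\varphi_i$ with $\varphi_i=\sqrt{\wp_C-c_i}$, up to a translation.

In genus one, $\Lambda_A=\Lambda_C$, so $A$ and $C$ have the same eigenvalues, and the two translations differ by some $z_0\notin\Lambda_C$. In the case $(3,1)$, the lattice $\Lambda_C$ has index three in $\Lambda_A$, and we place the origin of $z$ at a crossing.

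In both cases we can order the eigenbases so that $x_i$ and $y_i$ transform under $\Lambda_C$ by the same sign character. Splitting $(x,By)=1$ according to characters gives
\[
B_{ij}x_iy_j+B_{ji}x_jy_i=0\qquad(i\neq j).
\]
The functions $x_i/x_j$ and $y_i/y_j$ have different zero sets, so $B$ is diagonal. In genus one we also have $A=C$ and $k^2=1$, so $H$ belongs to II.

\emph{Step 3: the case $(3,1)$.} Let $\pm z_1$ be the nonzero classes of $\Lambda_A/\Lambda_C$, and put $\wp=\wp_C-\wp_C(z_1)$. Shift the $c_i$ by a common constant so that $\varphi_i^2=\wp-c_i$. The ratio $\chi_i/\varphi_i$ is even and $\Lambda_C$-periodic, equals $1$ at the origin, and has only simple poles, at $\pm z_1$. So it equals $1+2g_i/\wp$ with $g_i\neq0$, and
\[
\chi_i^2=\wp-(c_i-4g_i)+4g_i(g_i-c_i)\wp^{-1}-4g_i^2c_i\wp^{-2}.
\]
The functions $\chi_i^2$ differ by constants. Hence $a_i=c_i-4g_i$ up to a shift, and $K_0=g_i^2c_i\neq0$ and $K_1=g_i(g_i-c_i)$ do not depend on $i$. The $g_i$ are thus the three distinct roots of $g^3-K_1g-K_0$. It follows that $\sum g_i=0$, that the $g_i$ are real, and that $c_i=g_jg_k/g_i$.

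The identity $\sum b_i\xi_i\eta_i(\wp-c_i)(1+2g_i/\wp)=1$ has the unique solution
\[
b_i\xi_i\eta_i=\frac{g_i}{(g_i-g_j)(g_i-g_k)} .
\]
Also $a_i-a_j=(g_i-g_j)^3/(g_ig_j)$ and $c_i-c_j=g_k^2(g_i-g_j)/(g_ig_j)$. So \eqref{xi} gives $b_i=(g_i-g_j)(g_i-g_k)/g_i$, up to an even sign change, which is a rotation of $y$. Multiplying $H$ by $g_1g_2g_3$ yields IV.
\end{proof}

\section{Classification}\label{classification}
\paragraph{The Generic Case.} Assume first that one of $A,C$ is simple, say $A$.

\begin{proposition}\label{withcurve}
If there is a proper polar curve, then $H$ is equivalent to a member of {\rm II}, {\rm IV}, {\rm V} or {\rm VI}.
\end{proposition}
\begin{proof}
By Proposition \ref{three} we may assume that the diagonal $u=v$ is the only proper polar curve. Then $a(u)=c(u)=b(u,u)$. After adding a scalar to $A$ and Casimirs to $H$,
\[
H=\tfrac12(M,AM)+(n,W),\qquad n\in\mathbb R^3,
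\]
which is the class considered in \cite{SW}. If $n=0$, then $H$ belongs to II, so assume $n\neq0$.

Since $B^T\xi=A\xi-2n\times\xi$, formula \eqref{k} gives, at the four crossings,
\[
k=1-2(n,\xi),\qquad l=1+2(n,\xi).
\]
These are integers, so $n$ lies along the middle axis of $A$. We may therefore normalize
\[
A=\diag(\mu+1,\ \mu-\varrho^2,\ \mu),\qquad n=(0,0,j\varrho/2),\qquad \varrho>0,\quad j>0 .
\]
Then $\xi_3=\pm1/\varrho$, and $k=1\mp j$.

The vector $M$ vanishes on all residues over the diagonal, but it has a pole on the solution $x=\xi/t$, $y=0$. By Corollary \ref{span} there is a polar line or a polar point.

A polar line may be taken to be $u=u_0$, because exchanging $x$ and $y$ and rotating both by $\pi$ about the first axis preserves $H$. It requires $k=0$, so $j=1$ and $\xi_3=1/\varrho$, and moreover $B^T\xi=0$. A polar point $(u_0,v_0)$ has $k=l=1$, so it is off the diagonal. Then $k=-1$ at $(u_0,u_0)$ and $l=-1$ at $(v_0,v_0)$. Thus $j=2$, and the corresponding vectors satisfy $\xi_3=-\xi_3'=1/\varrho$ and $(\xi,B\xi')=0$.

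Put $s^2=1+\varrho^2$. For $\xi_3=1/\varrho$, formula \eqref{xi} gives
\[
(\xi,B\xi')=
\begin{cases}
2(j-1-\mu)/s^2, & \xi'=(\xi_1,-\xi_2,-\xi_3),\\
-2\left(\mu+(j-1)\varrho^2\right)/(\varrho^2s^2), & \xi'=(-\xi_1,\xi_2,-\xi_3).
\end{cases}
\]
For $j=1$ we get $\mu=0$, which is VI. For $j=2$ we get $\mu=1$, which is V, or $\mu=-\varrho^2$. In the last case, multiply $H$ by $-\varrho^{-2}$ and rotate so as to exchange the first two axes. The result is V with parameter $1/\varrho$.
\end{proof}

\begin{proposition}\label{withoutcurve}
If there is no proper polar curve, then $H$ is equivalent to a member of {\rm I}, {\rm II} or {\rm III}.
\end{proposition}
\begin{proof}
Assume $B\neq0$. The $x$-component of any residue is a multiple of some $\xi$ whose root carries a polar line or a polar point. The set of such roots is invariant under conjugation. If it had at most two elements, Corollary \ref{span} would contradict the existence of the four solutions $\xi/t$. So it contains all four roots.

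Suppose $b(u_0,\cdot)\equiv0$ for some root. Then $B$ has rank one and $b=\beta(u)\gamma(v)$. At a root $u_1$ of $a$ with $\beta(u_1)\neq0$ there is a polar point $(u_1,v_0)$. There $\gamma(v_0)=0$, so $b(\cdot,v_0)\equiv0$ and $c'(v_0)=2b_u=0$. This contradicts Lemma \ref{linear}(a). Hence \emph{every root of $a$ carries a polar point}, where $k=1$.

\emph{$C$ axial.} Two of the four polar points have the same $v_0$. Then $b(\cdot,v_0)$ has two double roots and vanishes identically, contrary to Lemma \ref{linear}(a).

\emph{$C$ scalar.} Since $|B^T\xi|^2=-1$ for all four $\xi$, the matrix $BB^T$ is diagonal in the eigenbasis of $A$. Rotating $y$, we make $B$ diagonal. At a polar point $b=b_u=0$, so $BN(v_0)$ is a multiple of $\xi$. It is nonzero by Lemma \ref{linear}(a). Thus $B$ is invertible and $B^{-1}\xi$ is null, which means that $b_i^{-2}$ is an affine function of $a_i$. This function is not constant, because $k\ne0$.

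After a shift of $A$, therefore, $a_ib_i^2$ is independent of $i$, and $k^2=1$ gives $b_i^2=a_ja_k$. The first equation of \eqref{k}, with $k=1$, gives $b_1b_2b_3=-a_1a_2a_3$. Up to the sign of $H$ this is III with $\kappa=0$.

\emph{$C$ simple.} As $k=l=1$, the polar points define a bijection $\xi\leftrightarrow\eta$. By \eqref{k} and its counterpart,
\[
B\eta=(A+s)\xi,\qquad B^T\xi=(C+s')\eta
\]
for some scalars $s,s'$. Summing over the four pairs shows that $s$ and $s'$ are the same for all pairs. The Klein four-group is normal in $S_4$, so the bijection intertwines the even sign changes once the eigenbases are suitably ordered. Hence $B$ is diagonal, and
\begin{equation}\label{steklov}
(a_i+s)\xi_i^2=(c_i+s')\eta_i^2,\qquad b_i^2=(a_i+s)(c_i+s'),\qquad b_1b_2b_3=\frac{\Pi_c}{\Pi_a}\prod(a_i+s).
\end{equation}

If the three points $(a_i,c_i)$ are collinear, the first equation forces $C-A$ to be scalar, and $H$ is equivalent to a member of II. Otherwise we can shift $A$ and $C$ so that $a_ic_i=\kappa\neq0$. With $D=a_1a_2a_3$, the equations \eqref{steklov} then give $s=D/\kappa$, $s'=\kappa^2/D$, and
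\[
b_i^2=\frac{(a_ja_k+\kappa)^2}{a_ja_k},\qquad b_1b_2b_3=-\frac1D\prod(a_ja_k+\kappa).
\]
The $a_i$ have a common sign, since otherwise two of the products $a_ja_k$ would equal $-\kappa$. Up to the sign of $H$ this is III.
\end{proof}

\paragraph{The Degenerate Case.} Now let neither $A$ nor $C$ be simple, so that $a=\alpha^2u^2$ and $c=\gamma^2v^2$ with $\alpha^2,\gamma^2$ real and not both zero. We show that this contradicts the standing assumptions. There are no polar points, and by Lemma \ref{linear}(a) there are no polar lines.

\begin{lemma}\label{dichotomy}
Either all solutions in the cone are entire, or, after a rotation, $\alpha=\gamma$, the diagonal is a polar curve, and $M$ is entire along all solutions in the cone.
\end{lemma}
\begin{proof}
If there is no polar curve, apply Corollary \ref{span}. Otherwise, by \eqref{corr} and after replacing $v$ by $1/v$ if needed, a polar curve $\Gamma$ has the form $v^n=\lambda u^m$ with $m,n$ coprime and positive. The polynomial $b-(m/n)\alpha^2uv$ vanishes on $\Gamma$ and on its conjugate. It is nonzero by Lemma \ref{linear}(a).

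If these two curves are distinct, then $m=n=1$ and $b$ is a quadratic form, contrary to Lemma \ref{linear}(b). So they coincide, and $m,n\leq2$. Degree two is excluded by parity, as in Section \ref{curves}. Thus $\Gamma$ is the diagonal after a rotation, $\alpha^2=\gamma^2$, and $b=\alpha^2uv$ on $\Gamma$.

A second polar curve $v=\lambda u$ would again make $b$ a quadratic form. On a polar curve $uv=\lambda$ we would have $b=-\alpha^2uv$, which is impossible where it meets the diagonal. So $\Gamma$ is the only polar curve, and Corollary \ref{span} applies to $M$.
\end{proof}

We exploit this by rescaling. Suppose vector fields $X_\varepsilon$ and functions $f_\varepsilon$ converge locally uniformly to $X_0$ and $f_0$, and that $f_\varepsilon$ is entire along the solutions of $X_\varepsilon$. Then \emph{$f_0$ is bounded near every isolated singular time of a solution of $X_0$}. Indeed, the solutions of $X_\varepsilon$ converge along a small circle around that time, and the maximum principle bounds $f_\varepsilon$ inside the circle.

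\begin{lemma}\label{local}
Suppose $M$ is entire along all solutions in the cone, and consider a point off the diagonal.
\begin{itemize}
\item[\rm(a)] The cometric $g$ does not vanish there.
\item[\rm(b)] Suppose $ac\neq0$ there, and write $H$ as in \eqref{rankone}, in coordinates centred at the point. If $\delta=\delta_r=0$ at the point and $\delta(r,0)\not\equiv0$, then $\delta_w=0$ and $\delta_{rr}\neq0$ at the point.
\end{itemize}
\end{lemma}
\begin{proof}
The components of $M$ span the same space as $p+q$, $up+vq$ and $u^2p+v^2q$. Move the point to $(0,\infty)$ by a simultaneous M\"obius map and replace $v$ by $1/v$. In these coordinates the point is the origin, and
\[
p-v^2q,\qquad up-vq,\qquad q-u^2p
\]
are entire.

(a) Suppose $g=0$ at the origin. Then $a=O(u^2)$ and $c=O(v^2)$. By Lemma \ref{linear} and symmetry we may assume that $b_u\neq0$ and that $b(0,v)=\beta v^n+\cdots$ with $\beta\neq0$ and $n\in\{1,2\}$. Replace $(u,v,p,q,t)$ by $(\varepsilon^nu,\varepsilon v,\varepsilon^{-n}p,\varepsilon^{-1}q,\varepsilon t)$. The limiting Hamiltonian is $(b_uu+\beta v^n)pq$, and the first entire function, normalized, tends to $p$. The limiting system has a solution with $(u,v)$ constant on the curve $b_uu+\beta v^n=0$, with $v\neq0$ and
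\[
p=\frac1{n\beta v^{n-1}t},\qquad q=\frac1{b_ut}.
\]
This contradicts the boundedness of $p$.

(b) Normalize $e(0,0)=1$. Give $r$ weight $1$, and give $w$ the largest weight $\omega$ for which all terms of $\delta$ have weight at least $2\omega-2$. Then $2\leq\omega<\infty$, and the part of $\delta$ of weight $2\omega-2$ is
\[
\delta_0=c_0r^{2\omega-2}+c_1r^{\omega-2}w\neq0 .
\]
We must show that $\omega=2$ and $c_1=0$.

Replace $(r,w,P,Q,t)$ by $(\varepsilon r,\varepsilon^\omega w,\varepsilon^{\omega-1}P,Q,\varepsilon^{2-\omega}t)$. The limiting Hamiltonian is $\frac12P^2+\frac12\delta_0Q^2$. Since $ac\neq0$, both components of $dw$ are nonzero. Hence the first two entire functions, normalized, tend to $Q$ and $rQ$.

Let $\kappa$ be a root of $\omega^2\kappa^2+c_1\kappa+c_0=0$. The surface $w=\kappa r^\omega$, $P=-\omega\kappa r^{\omega-1}Q$ is invariant. On it, with $Z=r^{\omega-2}Q$,
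\[
\dot r=-\omega\kappa\,rZ,\qquad \dot Q=-\tfrac12c_1QZ,\qquad \dot Z=-KZ^2,\qquad K=(\omega-2)\omega\kappa+\tfrac12c_1 .
\]
If $c_1\neq0$, the two values of $K$ have sum $2c_1/\omega$. For one of them $\operatorname{Re}(K/c_1)>0$, and then $Q\propto t^{-c_1/(2K)}$ is unbounded. If $c_1=0$ and $\omega>2$, then $Q$ is constant and $r\propto t^{-1/(\omega-2)}$, so $rQ$ is unbounded. Both are contradictions.
\end{proof}

In the first alternative of Lemma \ref{dichotomy}, the conclusions of Lemma \ref{local} hold at every point, because we are free to rotate $y$.

\begin{proposition}\label{degenerate}
Under the standing assumptions, at least one of $A,C$ is simple.
\end{proposition}
\begin{proof}
Suppose not. If $a\equiv0$, then we are in the first alternative and every zero of $b(\cdot,0)$ is a zero of $g$, contrary to Lemma \ref{local}(a). The same holds if $c\equiv0$. So $\alpha\gamma\neq0$.

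Call the lines $u\in\{0,\infty\}$ and $v\in\{0,\infty\}$ the \emph{sides}, and their intersections the \emph{corners}. Away from the sides, along the curve
\[
E:\quad b+\alpha\gamma uv=0,
\]
the kernel of $g$ is spanned by $\varpi=\gamma\,du/u+\alpha\,dv/v$. We choose a component $E'$ of $E$.

In the first alternative, $b$ is nonzero at all four corners. The polynomials $b\pm\alpha\gamma uv$ cannot both be of the form $\beta_1(u)\beta_2(v)$, because the other coefficients of such a product determine its coefficient of $uv$. Changing the sign of $\gamma$ if necessary, we find a component $E'$ that is not a line. It meets the sides in at least four points.

In the second alternative, $b$ is nonzero at $(0,\infty)$ and $(\infty,0)$. The curve $E$ meets the diagonal only at $(0,0)$ and $(\infty,\infty)$. By Lemma \ref{linear}(b) it is smooth at these points, and it is tangent to the diagonal there. Let $E'$ be the component through $(0,0)$. If $E'$ were rational with only two branches on the sides, it would be a monomial curve, hence the diagonal. This is impossible. If $E'=E$, it meets each of the sides $u=0$ and $u=\infty$ in two points.

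In both alternatives, $\varpi$ has a simple pole on every branch of $E$ that meets a side. In particular it vanishes identically on no component of $E$. The number of its zeros on the normalization of $E'$ is $2\,\mathrm{genus}-2+\#\{\text{poles}\}$. So there is at least one zero, and there are at least two if $E'$ has bidegree $(2,2)$.

At such a zero, choose coordinates as in \eqref{rankone}. Locally $E$ is given by $\delta=0$, and along $E$ the form $dw$ is a unit times $\varpi$. Hence $\delta(r,0)\not\equiv0$, and $w$ vanishes to order at least two on the branch. The intersection number $\ord\delta(r,0)$ is therefore at least two. By Lemma \ref{local}(b) it equals two, and $E$ is singular at the point. Thus the given branch is the only branch of $E$ there, it is singular, and the zero of $\varpi$ is simple.

So every zero of $\varpi$ is simple and accounts for one singular point of $E'$. An irreducible curve of bidegree at most $(2,2)$ has at most one singular point, and has none unless its bidegree is $(2,2)$. This contradicts the count of zeros.
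\end{proof}

\section{Algebraic Integrability}\label{integrability}
Products of generic Euler tops are a.c.i. Families II, III and IV are the three families of \cite[Theorem 8.3]{AvMV}, written in the variables $x,y$, and their generic members are a.c.i.\ \cite{AvM82,AvM84,AvM86,AvMV}. It remains to treat V and VI.

We use a standard remark. Suppose that the components of the generic level sets are birational to abelian surfaces on which the flow of $H$ is linear, and that a very general one of these surfaces is simple. The second Hamiltonian field commutes with a Zariski dense linear flow, so it is translation invariant too. A rational map from a smooth variety to an abelian variety is regular, and here it is \'etale because the two fields are independent. Hence it is an open immersion, and $H$ is a.c.i.

\paragraph{Family V.} We reduce the flow to the Neumann system, adapting the substitution of Haine and Horozov \cite{HH} for the Kowalevski top (compare \cite{KST}).

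\begin{proposition}\label{five}
Every member of {\rm V} is a.c.i.
\end{proposition}
\begin{proof}
Put $s^2=1+\varrho^2$, $C_1=2(|x|^2+|y|^2)$, $C_2=|x|^2-|y|^2$ and $A=\diag(2,1-\varrho^2,1)$. With $e_3=(0,0,1)$, equations \eqref{euler} give
\[
\dot M=M\times AM+\varrho\,W\times e_3,\qquad \dot W=W\times AM+\varrho(2|M|^2-C_1)\,M\times e_3 .
\]
Let $r=M_1$, $f=\varrho W_1$ and $z_\pm=M_3\pm isM_2$. Then $\dot z_\pm=\pm is(rz_\pm-f)$. Using $(M,W)=0$ and the value of $H$ to eliminate $W_2$ and $W_3$, we find
\begin{align*}
M_2\dot r+rf-r^2M_3&=M_3\left(\tfrac12z_+z_--H\right),\\
\dot f-M_3\dot r&=M_2\left(s^2r^2+\tfrac12s^2z_+z_--G\right),\qquad G=(1-\varrho^2)H+\varrho^2C_1 .
\end{align*}
Together these say that
\[
\ddot z_\pm=\pm\frac{2\dot z_\pm(\dot z_++\dot z_-)}{z_+-z_-}-\frac{\partial R}{\partial z_\mp},
\]
where
\[
R=\tfrac14s^2z_+^2z_-^2-\tfrac12(s^2H+G)z_+z_--\tfrac14(s^2H-G)(z_+^2+z_-^2).
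\]
It follows that $R_0=-\dot z_+\dot z_--R$ is constant. Hence $(z_+,z_-)$ is a zero-energy solution for the Lagrangian
\[
\frac{\dot z_+\dot z_--R-R_0}{(z_+-z_-)^2}.
\]

This is the Neumann system for the unit vector
\[
\left(1-z_+z_-,\ i(1+z_+z_-),\ z_++z_-\right)/(z_+-z_-).
\]
As $H,G,R_0$ vary, the three eigenvalues of its quadratic potential take generic values, so the condition of zero energy is no restriction. The generic level surfaces of the Neumann system are affine parts of abelian surfaces isogenous to Jacobians of general genus two curves, and the flow on them is linear \cite[Chapter IIIa]{Mumford}.

The data $(C_1,H,z_\pm,\dot z_\pm)$ determine $M$ and $W$ rationally. They also determine $C_2^2=|M|^2(C_1-|M|^2)-|W|^2$, and
\[
x-y=(C_2M+W\times M)/|M|^2 .
\]
So the map from $(x,y)$ to these data is dominant, and it has a rational inverse once the integral $C_2$ is fixed. The Zariski closure of a very general trajectory is therefore birational to a simple abelian surface. It is a component of a level set of $C_1$, $C_2$, $H$ and the quartic integral of \cite{BMS,SW}. The remark above applies.
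\end{proof}

\paragraph{Family VI.} Here we use Sklyanin's Lax matrix for an open spin chain \cite{Sklyanin}, which Tsiganov and Goremykin \cite{TG} applied to separate the variables in this family.

\begin{proposition}\label{six}
Every member of {\rm VI} is a.c.i.
\end{proposition}
\begin{proof}
Let $e=(1,\varrho,0)$ and $e'=(1,-\varrho,0)$. Put $X=(e,x)$, $X'=(e',x)$, $Y=(e',y)$ and $Y'=(e,y)$, so that $2H=XX'+YY'+2XY$. Identify vectors with traceless $2\times2$ matrices, with $xy=(x,y)+i\,x\times y$. After rescaling time,
\[
\dot x=[x,X'e+Xe'+2Ye],\qquad \dot y=[y,Y'e'+Ye+2Xe'].
\]
Let $n=\frac12[e,e']$, so that $[n,x]=2(X'e-Xe')$, and put
\[
K_0=\lambda n-2(e',M)e,\qquad K_1=\lambda n-2(Xe'+Ye),\qquad K_2=\lambda n-2(e,M)e' .
\]
Comparing powers of $\lambda$ gives
\[
\dot x=K_0(\lambda+x)-(\lambda+x)K_1,\qquad \dot y=K_1(\lambda+y)-(\lambda+y)K_2 .
\]
Moreover $K_0(-\lambda)e=eK_0(\lambda)$ and $K_2(\lambda)e'=e'K_2(-\lambda)$. Hence
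\[
T=(\lambda+x)(\lambda+y)\,e'\,(\lambda+y)(\lambda+x)\,e\qquad\text{satisfies}\qquad \dot T=[K_0,T].
\]

With $\Lambda=\lambda^2$ and $s^2=1+\varrho^2$, we have $\det T=s^4(\Lambda-|x|^2)^2(\Lambda-|y|^2)^2$ and
\[
\tau:=\tfrac12\operatorname{tr}T=(e,e')\Lambda^2+\left(4H-(e,e')(|x|^2+|y|^2)\right)\Lambda+F,
\]
where $F$ is a quartic integral. Choose a basis in which $e=s\sigma_3$ and $n=\nu\sigma_1$, where $\sigma_1,\sigma_3$ are Pauli matrices and $\nu^2=-4\varrho^2$. Write
\[
T=\tau+\begin{pmatrix}Z&U\\V&-Z\end{pmatrix}.
\]
The adjugate of $T(\lambda)$ is $eT(-\lambda)e^{-1}$. So $U,V$ are even in $\lambda$ and $Z$ is odd, and $U=-\nu(\Lambda-\Lambda_1)(\Lambda-\Lambda_2)$.

Let $w_1,w_2$ be the values of $\lambda Z$ at $\Lambda_1,\Lambda_2$. The points $(\Lambda_i,w_i)$ lie on the genus two curve $w^2=\Lambda(\tau^2-\det T)$. The $(1,2)$ entry of the Lax equation gives
\[
\dot\Lambda_1=\frac{-2w_1}{\Lambda_1-\Lambda_2},\qquad \dot\Lambda_2=\frac{-2w_2}{\Lambda_2-\Lambda_1},
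\]
which is a linear flow on the Jacobian.

Given the integrals, the two points determine $U$ and $Z$, and then $V$. The images of $T(\lambda)$ at the two roots of $\lambda^2=|x|^2$ are the eigenlines of $x$. This recovers $x$, and $y$ is then recovered in the same way from $(\lambda+y)e'(\lambda+y)$. So a generic level set is two-dimensional and birational to the Jacobian. The two quadratic factors $\tau\pm\sqrt{\det T}$ have arbitrary roots, so the curve is general, and the remark above applies.
\end{proof}

We can now collect the results.

\begin{theorem}\label{main}
A real quadratic Hamiltonian on $\mathfrak{so}(4)^*$ without a linear integral has the Kowalevski property if and only if it is equivalent to a member of one of the families {\rm I--VI}.
\end{theorem}
\begin{proof}
If $A$ and $C$ are both scalar, $H$ belongs to II. Otherwise necessity follows from Propositions \ref{withcurve}, \ref{withoutcurve} and \ref{degenerate}.

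For sufficiency, products are solved by elliptic and elementary functions, and V and VI are covered by Propositions \ref{five} and \ref{six}. Each of II--IV is parametrized by an irreducible complex variety whose generic member is a.c.i. Apply (R), taking for $U$ the product of $\C^6$ with a desingularization of that variety. This gives the Kowalevski property for every member.
\end{proof}

\begin{theorem}\label{aci}
Let $H$ be the Hamiltonian of a left-invariant metric on $\operatorname{SO}(4)$.
\begin{itemize}
\item[\rm(i)] If $H$ is a.c.i., then it has a linear integral or is equivalent to a member of {\rm I--VI}. A linear integral cannot occur if very general trajectories are Zariski dense in their abelian surfaces, for instance if these surfaces are simple.
\item[\rm(ii)] The generic members of {\rm I--IV} and all members of {\rm V} and {\rm VI} are a.c.i. No member of {\rm V} or {\rm VI} is equivalent to a member of another family.
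\end{itemize}
\end{theorem}
\begin{proof}
(i) The first claim follows from (R) and Theorem \ref{main}. If trajectories are dense, a linear integral is constant on the level surfaces, so its flow preserves them. The orbits of this flow are dense in algebraic tori of positive dimension, and an abelian surface contains no such torus.

(ii) Only the last claim remains. In V and VI both $A$ and $C$ are simple. The four values of $k^2$, and likewise of $l^2$, are $1,1,9,9$ in V and $0,0,4,4$ in VI. In I--IV the four values are equal, because $A,B,C$ are diagonal. These values are invariant under equivalence.
\end{proof}

\section{Conclusion and Future Work}\label{conclusion}
We have found all left-invariant metrics on $\operatorname{SO}(4)$ that have meromorphic Euler equations and no linear integral. The Manakov, Adler--van Moerbeke and Sokolov metrics arise from the three possible polar correspondences, and the Steklov metrics from four polar points.

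We have not determined which special members of I--IV are a.c.i., nor which metrics with a linear integral have meromorphic solutions. A harder question is whether the six families also contain every remaining Hamiltonian with a fourth polynomial integral. Our argument does not decide this, since such a system could have branched solutions.

\paragraph{Other Real Forms.} The reality of $H$ was used repeatedly, for example to exclude the correspondence of degrees $(2,1)$. On $\mathfrak{so}(3,1)$ further integrable cases exist \cite{SW}. The cometric \eqref{cometric} and its polar curves make sense for every complex $H$, and they should be useful for the classification there as well.

\begin{thebibliography}{99}\small
\bibitem{AvM82} M. Adler and P. van Moerbeke, The algebraic integrability of geodesic flow on SO(4), \emph{Invent. Math.} 67 (1982), 297--331.
\bibitem{AvM84} M. Adler and P. van Moerbeke, Geodesic flow on SO(4) and the intersection of quadrics, \emph{Proc. Natl. Acad. Sci. USA} 81 (1984), 4613--4616.
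\bibitem{AvM86} M. Adler and P. van Moerbeke, A new geodesic flow on SO(4), \emph{Adv. Math. Suppl. Stud.} 9 (1986), 81--96.
\bibitem{AvMV} M. Adler, P. van Moerbeke and P. Vanhaecke, \emph{Algebraic Integrability, Painlev\'e Geometry and Lie Algebras}, Springer, 2004.
\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, Orthogonal polynomials and diffusion operators, arXiv:1309.5632.
\bibitem{BIMR} A. M. Bloch, A. Iserles, J. E. Marsden and T. S. Ratiu, A class of integrable geodesic flows on the symplectic group and the symmetric matrices, arXiv:math-ph/0512093.
\bibitem{BMS} A. V. Borisov, I. S. Mamaev and V. V. Sokolov, A new integrable case on so(4), \emph{Dokl. Akad. Nauk} 381 (2001), 614--615.
\bibitem{Christov} O. Christov, A note on the integrability status of a `mysterious' case of a quadratic Hamiltonian, arXiv:2609.05142.
\bibitem{Haine} L. Haine, The algebraic complete integrability of geodesic flow on SO(N), \emph{Comm. Math. Phys.} 94 (1984), 271--287.
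\bibitem{HH} L. Haine and E. Horozov, A Lax pair for Kowalevski's top, \emph{Physica D} 29 (1987), 173--180.
\bibitem{JP} M. Jarnicki and P. Pflug, An extension theorem for separately meromorphic functions with pluripolar singularities, arXiv:math/0209207.
\bibitem{KST} I. V. Komarov, V. V. Sokolov and A. V. Tsiganov, Poisson maps and integrable deformations of the Kowalevski top, arXiv:nlin/0304033.
\bibitem{Mumford} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.
\bibitem{Rothstein} W. Rothstein, Ein neuer Beweis des Hartogsschen Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen, \emph{Math. Z.} 53 (1950), 84--95.
\bibitem{Sklyanin} E. K. Sklyanin, Boundary conditions for integrable quantum systems, \emph{J. Phys. A} 21 (1988), 2375--2389.
\bibitem{Sokolov} V. V. Sokolov, On one class of quadratic so(4) Hamiltonians, \emph{Dokl. Akad. Nauk} 394 (2004), 602--605.
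\bibitem{SW} V. V. Sokolov and T. Wolf, Integrable quadratic classical Hamiltonians on so(4) and so(3,1), \emph{J. Phys. A} 39 (2006), 1915--1926.
\bibitem{TG} A. V. Tsiganov and O. V. Goremykin, Integrable systems on so(4) related with XXX spin chains with boundaries, arXiv:nlin/0310049.
\bibitem{Veselov} A. P. Veselov, On integrability conditions for the Euler equations on SO(4), \emph{Dokl. Akad. Nauk SSSR} 270 (1983), 1298--1300.
\end{thebibliography}
\end{document}
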